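\documentclass{llncs}

\usepackage{amsmath,amssymb,tikz}

\providecommand{\keywords}[1]{\par\addvspace\baselineskip
\noindent\textbf{Keywords:}\enspace\ignorespaces#1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\Ls}{\mathcal{L}}

\begin{document}

\mainmatter

\title{A Short Proof of Physical Universality\\ in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
In 2015, Salo and T\"orm\"a proved that a certain one-dimensional cellular automaton with 16 states is physically universal, with polynomial overhead in time. We give a short proof of their theorem. Each node of a circuit becomes a straight line in spacetime, and one general position argument rules out all unwanted collisions at once.
\keywords{cellular automaton, physical universality, general position}
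\end{abstract}

\section{Introduction}

A cellular automaton (CA) is \emph{physically universal} if it can carry out every transformation of the patterns on a finite region: one prepares the cells outside the region, waits for a fixed number of steps, and finds the transformed pattern in place. The difficulty is that the region may hold anything at all. Most notions of universality let us choose a convenient encoding of the input, and this one does not.

Janzing \cite{Ja10} introduced the notion and asked whether such automata exist. Schaeffer found a two-dimensional example \cite{Sc14}, and later a quantum one \cite{Sc15}. Salo and T\"orm\"a gave a one-dimensional example \cite{SaTo15,SaTo17}, and later a physically universal Turing machine \cite{SaTo23}. We reprove the main theorem of \cite{SaTo15}, for the same automaton and with a time bound of the same order.

The proof in \cite{SaTo15} extends the automaton to an alphabet of Boolean functions and builds the surrounding configuration piece by piece. One lemma moves a signal to a prescribed line, and another computes a NAND. Each adds an arrangement of several collisions, subject to six conditions that protect what has already been built. The two lemmas are then iterated to collect the input, compute with it, and assemble the output. We are not aware of a proof by another method.

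Our proof has no separate routing or gate constructions, and no invariant to maintain. Every node of a circuit is a single line, these lines cross the time axis in topological order, and a bit is passed on where two of them meet. The scattered input and output are just the first and last nodes. An unwanted collision then amounts to a linear equation between the crossing times. Because the subdivided circuit has no short cycles, none of these equations holds identically, and a greedy choice of the times violates them all.

Several ingredients are not new. The plan of letting the input disperse and producing the output by a dispersal in reverse is due to Schaeffer \cite{Sc14}. Our Lemma~\ref{lem:Diffusion} is a variant of the diffusion lemma of \cite{SaTo15}, with the same argument. The collisions of Lemma~\ref{lem:Local} also occur in \cite{SaTo15}, and are uses of the controlled swap of Fredkin and Toffoli \cite{FrTo82}. Counting bad values of a parameter appears in \cite{SaTo15}, one signal at a time, and our greedy choice is the familiar one for Sidon sets \cite{MiCh44}. What we contribute is the layout of Section~\ref{sec:Drawing} and its analysis. No outside result is used in the proof.

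\section{Definitions}

Let $A$ be a finite set. A one-dimensional \emph{cellular automaton} is a map $f : A^\Z \to A^\Z$ that updates every cell by the same function of a finite neighborhood. We say that $x \in A^{\Z \setminus D}$ \emph{implements} $h : A^D \to A^E$ \emph{in time} $t \in \N$, where $D, E \subset \Z$ are finite, if
\[ f^t(x \cup P)_E = h(P) \quad \text{for all } P \in A^D. \]
The CA is \emph{physically universal} if every such $h$ can be implemented. It is \emph{effectively physically universal} if the time can be bounded by a polynomial in the diameter of $D \cup E$ and the number of binary NAND gates needed to compute $h$.

It is more convenient for us to use NOR gates. A \emph{circuit} is a finite acyclic directed graph. Its edges are called \emph{wires}, and its nodes are \emph{inputs}, which have no incoming wires, and \emph{gates}. A gate has value $1$ if and only if none of its predecessors has value $1$. Each output bit is the value of its own gate, called an \emph{output}, which has no outgoing wires. The \emph{size} is the number of nodes and wires. A NAND can be made from four such gates, and two more copy any value to a new output, so this convention changes sizes only linearly.

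\section{The Cellular Automaton}

From now on, $f$ is the CA of \cite{SaTo15}. Let $\Sp = \{2, 1, -1, -2\}$ be the set of \emph{speeds} and $A = \{0,1\}^\Sp$. A $1$ in coordinate $s$ is a \emph{particle} of speed $s$. In one step of $f$, every particle of speed $s$ moves from its cell $i$ to $i+s$. Then each cell is updated by the involution
\[ (1,1,0,1) \leftrightarrow (1,0,1,1), \qquad (1,1,1,0) \leftrightarrow (0,1,1,1), \]
which fixes all other states. In words: \emph{a cell changes only if it holds exactly three particles, and if $s$ is the missing speed, then the particle of speed $-s$ takes the speed $s$.} Both phases are invertible, so $f^{-1}$ is also a CA. The rule is symmetric under reversing the order of the coordinates, so the sign convention for speeds is immaterial.

The \emph{line} of speed $s \in \Sp$ and \emph{offset} $a \in \Z$ is the set
\[ L(s,a) = \{ (a + st, t) \mid t \in \Z \}. \]
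Every point of the spacetime $\Z^2$ lies on four lines, one of each speed. In an orbit of $f$, the line $L(s,a)$ \emph{carries} at time $t$ the coordinate $s$ of the cell $a+st$. It \emph{enters} the point $(a+st,t)$ with the bit it carries at time $t-1$, and \emph{leaves} with the bit it carries at time $t$. A \emph{collision} is a point entered (equivalently, left) by exactly three particles. The bit on a line can change only at a collision.

\begin{lemma}
\label{lem:Local}
Let two lines $L, L'$ of speeds $s \neq s'$ enter a point with bits $b, b'$.
\begin{enumerate}
\item[(i)] (Copying.) If $b' = 0$ and the other two lines enter with $1$, then $L'$ leaves with $b$. If also $s' \neq -s$, then $L$ leaves with $b$ too.
\item[(ii)] (Erasing.) If $s' \neq -s$ and the lines of speeds $-s$ and $-s'$ enter with $1$ and $0$ respectively, then $L'$ leaves with $b' \wedge \neg b$.
\end{enumerate}
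\end{lemma}

\begin{proof}
In (i), there is a collision exactly when $b = 1$, and then the particle of speed $-s'$ turns onto $L'$. In (ii), there is a collision exactly when $b = b' = 1$, and then the particle on $L'$ takes the missing speed $-s'$. \qed
\end{proof}

\section{The Diffusion Lemma}

Fix $n \geq 1$, and let $\Bs$ be the set of the $O(n)$ lines $L(s,a)$ with $|a| \leq 2n$. The \emph{free orbit} of a pattern $P \in A^{[-n,n]}$ is the two-sided orbit that at time $0$ consists of $P$ surrounded by empty cells.

\begin{lemma}[Diffusion Lemma]
\label{lem:Diffusion}
In a free orbit, only the lines of $\Bs$ ever carry particles. If a point $(i,t)$ lies on three lines of $\Bs$, then $|t| < 2n$.
\end{lemma}

\begin{proof}
At time $t \geq 0$, all right-moving particles are in cells $i \geq -n+t$, and all left-moving ones in cells $i \leq n-t$. This follows by induction: motion preserves the bounds, and a collision involves both directions, so it occurs in a cell that satisfies both bounds. The same argument applies backward in time, with the directions exchanged. Hence all collisions lie in the region $|i| + |t| \leq n$. A line that ever carries a particle either does so at time $0$ or contains a collision. In both cases it meets this region, so its offset satisfies $|i - st| \leq 2n$.

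Among any three speeds there are two with $|s - s'| \geq 3$. Lines of $\Bs$ with these speeds can only meet at a time $t$ with $|t| \leq 4n/3$. \qed
\end{proof}

Let $\beta_t(P) \in \{0,1\}^\Bs$ be the bits carried by the lines of $\Bs$ at time $t$ in the free orbit of $P$. By the lemma, they describe the whole configuration at that time.

\section{Drawing a Circuit in Spacetime}
\label{sec:Drawing}

In this section we fix a circuit of size $N$ whose inputs and outputs are both indexed by $\Bs$. In particular, $n \leq N$.

\subsection{Subdividing the Wires}

We give each node a \emph{type} $(s,r) \in \Sp \times \Z$. It will be drawn as a line of speed $s$ that visits the cell $r$ at a time chosen later. The input and the output indexed by $L(s,r) \in \Bs$ have type $(s,r)$, and all other gates have type $(2,0)$.

To make consecutive lines meet at lattice points, we subdivide. A wire from a node of type $(s,r)$ to one of type $(s',r')$ is replaced by a path with the types
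\[ (s,r),\ (-2/s, 4r),\ (2/s, 0),\ [(-s,0)],\ (2/s',0),\ (-2/s', 4r'),\ (s',r'), \]
where the bracketed node is included only if $ss' > 0$. The new nodes are \emph{relays}, and a relay has the same value as its predecessor. The edges of these paths are \emph{links}. Since $|s + 2/s| = 3$ and $|4/s| \in \{2,4\}$ for all $s \in \Sp$, a link between types $(s,r)$ and $(s',r')$ has the following properties.
\begin{enumerate}
\item[(a)] We have $ss' < 0$ and $|r - r'| \leq 8n$, and $s - s'$ divides $r - r'$.
\item[(b)] At least one end is a relay. If the other end is not, then $s' \neq -s$.
\end{enumerate}

Next, we give each node a \emph{level}. All inputs have level $0$ and all outputs have level $m$. The remaining nodes, relays included, get the levels $1, \ldots, m-1$, one each, so that levels increase along links. Then $m = O(N)$. Merging the inputs into one vertex and the outputs into another turns the original circuit into a multigraph without loops, and we have subdivided each of its edges. Therefore:
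\begin{enumerate}
\item[(c)] The graph that the links form on the set of levels has no double edges and no triangles.
\end{enumerate}

\subsection{Placing the Lines}

A \emph{schedule} is a sequence $t_0, \ldots, t_m$ of multiples of $12$ with $t_k \geq t_{k-1} + 24n$ for $k \geq 1$. Given a schedule, a node $v$ of type $(s,r)$ and level $k$ is drawn as the \emph{node line}
\[ L_v = L(s, r - s t_k), \]
which passes through $(r,t_k)$. Thus the \emph{input lines} are the lines of $\Bs$ translated in time by $t_0$, and the \emph{output lines} are those of $\Bs$ translated by $t_m$.

Consider a link from a node of type $(s,r)$ and level $j$ to a node of type $(s',r')$ and level $k$. Their lines meet at the time
\[ \tau = \frac{s t_j - s' t_k}{s - s'} + \frac{r' - r}{s - s'}. \]
By (a) we have $|s - s'| \in \{2,3,4\}$, and both terms are integers. The first is an average of $t_j$ and $t_k$ with both weights at least $1/3$, and the second has absolute value at most $4n$. Hence
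\begin{equation}
\label{eq:Order}
t_j + 2n < \tau < t_k - 2n.
\end{equation}
We call the meeting point the \emph{junction} of the link, and the other two lines through it the \emph{auxiliary lines} of the link (see Figure~\ref{fig:Wire}). Let $\Ls$ be the family of all node lines and auxiliary lines. It has $O(N)$ members.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[xscale=.7,yscale=.45]
\draw[dotted,->] (0,-.8) -- (0,9.3);
% auxiliary lines
\draw[gray,dashed] (1,0) -- (3,2);
\draw[gray,dashed] (4,0) -- (0,2);
\draw[gray,dashed] (-3.5,3.5) -- (.5,5.5);
\draw[gray,dashed] (.5,3.5) -- (-3.5,5.5);
\draw[gray,dashed] (-.667,6.333) -- (3.333,8.333);
\draw[gray,dashed] (2.333,6.333) -- (.333,8.333);
% node lines
\draw (-1,-.5) -- (4,2);
\draw (3,0) -- (-2.5,5.5);
\draw (-2.5,3.5) -- (2.333,8.333);
\draw (3.333,6.333) -- (-1,8.5);
% the signal
\draw[very thick] (0,0) -- (2,1) -- (-1.5,4.5) -- (1.333,7.333) -- (0,8);
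\foreach \x/\y in {2/1,-1.5/4.5,1.333/7.333}
  \node[circle,fill,inner sep=1.8pt] at (\x,\y) {};
\foreach \y in {0,3,6,8}
  \node[circle,draw,fill=white,inner sep=1.2pt] at (0,\y) {};
\end{tikzpicture}
\end{center}
\caption{The first three links of a wire that starts at a node of type $(2,0)$, with time running from bottom to top. The node lines (solid) cross the time axis at their scheduled times (white dots). The bit follows the thick path through the junctions (black dots). The auxiliary lines are dashed.}
\label{fig:Wire}
\end{figure}

\subsection{Avoiding Unwanted Collisions}

A \emph{triple point} is a point that lies on at least three members of $\Ls$.

\begin{lemma}[General Position Lemma]
\label{lem:General}
There is a schedule with $t_m - t_0 = O(N^3)$ for which the members of $\Ls$ are distinct lines, and every triple point is a junction, or lies only on input lines of $\Ls$, or lies only on output lines of $\Ls$.
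\end{lemma}

\begin{proof}
If three lines $L(s_1,a_1)$, $L(s_2,a_2)$, $L(s_3,a_3)$ of distinct speeds have a common point, then
\begin{equation}
\label{eq:Concurrent}
(s_2 - s_3) a_1 + (s_3 - s_1) a_2 + (s_1 - s_2) a_3 = 0,
\end{equation}
and all three coefficients are nonzero. Regard the offset of each member of $\Ls$ as an affine function of the variables $t_0, \ldots, t_m$. Its \emph{support} is the set of levels $k$ such that $t_k$ has a nonzero coefficient. A node line of level $k$ has support $\{k\}$. By \eqref{eq:Concurrent}, an auxiliary line of a link between levels $j$ and $k$ has support $\{j,k\}$.

Form the difference of the offsets for every two members of equal speed, and the left side of \eqref{eq:Concurrent} for every three members of distinct speeds. These are $O(N^3)$ affine functions. We choose $t_0, \ldots, t_m$ in turn so that no nonconstant one vanishes. When $t_k$ is chosen, each function whose last variable is $t_k$ excludes at most one value. We take the least multiple of $12$ that is not excluded and is at least $t_{k-1} + 24n$ (at least $0$, if $k = 0$). Each function is considered only once, so $t_m - t_0 \leq 24nm + O(N^3) = O(N^3)$.

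Two members with different supports are now distinct lines. By (c), two members with the same support are two input lines, two output lines, or the two auxiliary lines of one link, and these are distinct by construction.

Suppose that three members pass through a point $p$. They have distinct speeds and satisfy \eqref{eq:Concurrent}, so its left side is a constant function. Hence \emph{every level in one of the three supports also occurs in another}. If all three are node lines, they have the same level, so they are all input lines or all output lines.

Otherwise, one of them is an auxiliary line of a link $e$. Let its support be $\{i,j\}$, where $j$ is the level of a relay $v$. A second one of the three lines has $j$ in its support. If that line is $L_v$ or the other auxiliary line of $e$, then $p$ is the junction of $e$. If not, it is an auxiliary line of the other link at $v$, and has support $\{j,k\}$ with $k \neq i$. But then the third line has support $\{i,k\}$, and the levels $i,j,k$ form a triangle, contrary to (c).

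So if $p$ is not a junction, any three members through $p$ are all input lines or all output lines, and the claim follows. \qed
\end{proof}

\section{Physical Universality}

\begin{theorem}[Salo and T\"orm\"a]
\label{thm:Main}
The CA $f$ is effectively physically universal. More precisely, let $D \cup E$ have diameter at most $n$, where $n \geq 1$, and let $h : A^D \to A^E$ be computed by $C$ NAND gates. Then $h$ is implemented in time $O((C+n^2)^3)$ by a partial configuration with $O(C+n^2)$ particles.
\end{theorem}

\begin{proof}
After a translation, $D \cup E \subset [-n,n]$. We may assume $D = E = [-n,n]$, by letting $h$ ignore the added input cells and write zeros in the added output cells. There is a circuit of size $N = O(C + n^2)$ that computes
\[ \beta_{2n}(P) \mapsto \beta_{-2n}(h(P)) \]
for all $P \in A^{[-n,n]}$. It simulates $2n$ steps of $f^{-1}$ to recover $P$, applies $h$, and simulates $2n$ more steps of $f^{-1}$. Each simulated step involves $O(n)$ cells. Draw this circuit as in Section~\ref{sec:Drawing}, with the schedule of Lemma~\ref{lem:General}.

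We start the automaton at time $t_0$, with $P$ on $[-n,n]$ and one particle on each of the following lines:
\begin{itemize}
\item the line of every gate, including the outputs;
\item both auxiliary lines of every link that ends at a relay;
\item the auxiliary line of speed $-s$ of every link from a relay of speed $s$ to a gate.
\end{itemize}
There are no other particles. The listed ones do not depend on $P$. They lie outside $[-n,n]$, since every line through that interval at time $t_0$ is an input line, and the members of $\Ls$ are distinct. We show that $h(P)$ appears at time $t_m$.

Initially all particles are on lines of $\Ls$, and as long as this holds, collisions occur only at triple points. By Lemmas~\ref{lem:Diffusion} and~\ref{lem:General} and by \eqref{eq:Order}, the triple points fall into three periods. Up to time $t_0 + 2n$, they lie only on input lines of $\Ls$. Between $t_0 + 2n$ and $t_m - 2n$, they are junctions. From $t_m - 2n$ on, they lie only on output lines of $\Ls$.

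\paragraph{Diffusion.}
For $t_0 \leq t \leq t_0 + 2n$, the input lines carry $\beta_{t - t_0}(P)$ and all other lines keep their bits. To see this by induction on $t$, compare our orbit with the free orbit of $P$ translated in time by $t_0$, whose particles stay on the input lines. A triple point is entered by the same particles in both orbits, and so is left by the same particles. At any other point, neither orbit has a collision. Thus at time $t_0 + 2n$ the input lines carry $\beta_{2n}(P)$, which we take as the input of the circuit.

\paragraph{Computation.}
Until time $t_m - 2n$, collisions now occur only at junctions. All four lines through a junction belong to $\Ls$, so the particles stay on lines of $\Ls$. As the members of $\Ls$ are distinct, no further member passes through a junction. Hence an auxiliary line enters its junction with its initial bit, and a node line can change only at the junctions of its own links. By \eqref{eq:Order}, it meets its incoming junctions before its outgoing ones.

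We claim, by induction on the level, that after its incoming junctions $L_v$ carries the value of $v$, and that it enters each outgoing junction with this value. For an input, the first part was shown above. The line of a relay enters its only incoming junction empty, and copies the value of its predecessor by Lemma~\ref{lem:Local}(i). The line of a gate starts with $1$, and by (b) and Lemma~\ref{lem:Local}(ii) it is erased exactly when some predecessor has value $1$. For the second part, a relay has only one outgoing junction. The outgoing links of any other node end at relays, so by (b) and Lemma~\ref{lem:Local}(i) their junctions leave its bit unchanged.

In particular, at time $t_m - 2n$ the output lines carry $\beta_{-2n}(h(P))$.

\paragraph{Reverse Diffusion.}
Repeat the argument of the first period, now with the output lines and the free orbit of $h(P)$ translated in time by $t_m$. It shows that the output lines carry $\beta_{t - t_m}(h(P))$ for $t_m - 2n \leq t \leq t_m$. Every line through $[-n,n]$ at time $t_m$ is an output line, so this interval then contains $h(P)$. The elapsed time is $t_m - t_0 = O(N^3)$, and we added $O(N)$ particles. \qed
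\end{proof}

\section{Final remarks}

As in \cite{SaTo15}, the implementing configuration can be computed in polynomial time from $n$ (in unary) and a circuit for $h$. The only search involved is the greedy choice in Lemma~\ref{lem:General}.

At the price of a larger polynomial, a formula can replace that search. After multiplication by $12$, each affine function in the proof of the lemma has integer coefficients and at most six variables. For some absolute constant $c \in \N$, its linear coefficients are at most $c$ and its constant term is at most $cn$ in absolute value. Put
\[ M = 6cm^5 + 1, \qquad t_k = 24cn \sum_{j=0}^{5} (kM)^j. \]
A nonzero linear part $\sum_k c_k t_k$ then equals $24cn \sum_j d_j M^j$, where $d_j = \sum_k c_k k^j$. Some $d_j$ is nonzero by the Vandermonde determinant, and $|d_j| < M$ for all $j$. So the linear part is a nonzero multiple of $24cn$, which the constant term cannot cancel. Given the subdivided circuit and its levels, the particles can thus be listed in logarithmic space, a possibility raised in the final remarks of \cite{SaTo15}.

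The exponent in Theorem~\ref{thm:Main} comes from counting all triples of lines, and we have no reason to think that it is optimal.

\begin{question}
Can $f$ implement every function $h$ as in Theorem~\ref{thm:Main} in time $O(C + n^2)$?
\end{question}

\end{document}
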